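# THE DOMAIN OF THE SINGULAR NORMAL FORM FOR THE PAINLEVÉ EQUATIONS P1, P2 AND P4

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Near its poles, the Painlevé equation P1, $y''=6y^2+x$, is known to be analytically equivalent to the elliptic equation $u''=6u^2$. We determine all the regions at infinity in the phase space, one-sheeted or not, over which such an equivalence exists. They are the regions whose monodromy, a subgroup of a plane crystallographic group, is finite. Over any other region P1 has no meromorphic first integral. In particular, the normalizing map of O. Costin and R. D. Costin extends to a slit plane and no further, and we find the optimal size of the polydisks on which it is defined. The same criterion holds for P2 and P4, for all values of the parameters.

## 1. INTRODUCTION

The Painlevé transcendents have long been studied by comparison with elliptic functions. When a solution of P1 or its derivative is large, the independent variable contributes little to the equation, and one is led to ask whether a change of coordinates removes it altogether. O. Costin and R. D. Costin [5] showed that it does, in a small neighborhood of the point at infinity that solutions reach at their poles. They called the resulting elliptic equation the singular normal form of P1. Chiba derived this result from Poincaré's linearization theorem on a weighted projective space, and extended it to P2 and P4 [2], to the other Painlevé equations [3], and to quasi-homogeneous systems, where linearizability is tied to the Painlevé test [4].

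All these results are local. The infinity of the phase plane is a whole Riemann sphere, and the poles of P1 occupy one point of it. A solution of large energy travels over this sphere as it passes from one pole to the next. The associated return maps were used by Costin, Costin and Huang [6], in the regime of large $x$, to construct asymptotically conserved quantities. For P6, Ben Hamed, Gavrilov and Klughertz [1] proved that the return maps form a virtually commutative group, and asked whether there is a first integral meromorphic along the curve at infinity.

We determine exactly how far the singular normal form extends. A region spread over the sphere at infinity has a monodromy group, defined by the elliptic equation alone. We show that P1 is equivalent to the elliptic equation over the region if and only if this group is finite, and that otherwise P1 has no meromorphic first integral there. The proof applies equally to P2 and P4. We do not treat P3, P5 and P6, whose geometry at infinity is different.

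The delicate case is that of a region whose monodromy is generated by one translation. The return map then has conserved quantities to all orders, and one must prove that they diverge. Divergence is to be expected from the Stokes phenomenon for WKB periods [7] and the relation between poles of P1 and the cubic oscillator [12]. Our proof uses neither of these. It rests on the Painlevé property, which here is an input, whereas in [5] it is a consequence. A convergent conserved quantity would give coordinates in which the solutions of large energy are parametrized by a five-sheeted cover of the end of $(\mathbb C^*)^2$. Meromorphic functions cannot separate the sheets of this cover, while the value of a solution at the origin does. The idea of describing such neighborhoods of infinity by $(\mathbb C^*)^2$ goes back to an example of Serre, and is developed in [11] and [8]. The statement about sheets is a periodic form of Bochner's tube theorem, for which see [13].

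## 2. Main Results

We consider the equation P1

$$\frac{d^2y}{dx^2}=6y^2+x \tag{2.1}$$

and the elliptic equation

$$\frac{d^2u}{dt^2}=6u^2 \tag{2.2}$$

As in [5], we use the variables

$$v=-\frac{u'}{u^2},\qquad w=\frac{u^3}{u'^2} \tag{2.3}$$

and denote by $v_1,w_1$ the same expressions in $y,y'$.

Let $\mathbb P$ be the weighted projective plane, the quotient of $\mathbb C^3\setminus\{0\}$ by $(\varepsilon,Y,P)\sim(\lambda\varepsilon,\lambda^2Y,\lambda^3P)$. We identify $(y,y')$ with $[1:y:y']$. The curve at infinity $D=\{\varepsilon=0\}$ is a Riemann sphere with coordinate $w$. Where $w\neq0,\infty$, the pair $(v,w)$ is a coordinate system on $\mathbb P$, in which $D=\{v=0\}$. The points $w=1/4,\,0,\,\infty$ of $D$ will be called *special*. They correspond to the poles, the zeros and the critical points of solutions.

Let $\wp$ be the Weierstrass function with $\wp'^2=4\wp^3+2$. The map $\Pi=\wp^3/\wp'^2:\mathbb C\to D$ is the quotient by the group $G$ generated by the period lattice $\Lambda$ and the rotation through $\pi/3$. It is ramified exactly over the special points.

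A *region* is a connected Riemann surface $U$ with a local biholomorphism $\varpi:U\to D$. Every domain in $D$ is a region. Let $U^*$ be the part of $U$ that does not lie over special points. Continuing a branch of $\Pi^{-1}\circ\varpi$ along the loops in $U^*$ gives a subgroup $G(U)\subset G$, defined up to conjugacy, which we call the *monodromy* of $U$.

Fix $x_0\in\mathbb C$. A function or map *over $U$* is a family of germs on $\mathbb C\times\mathbb P$ at the points $(x_0,\varpi(\xi))$, $\xi\in U$, which locally in $\xi$ are the germs of a single function or map. If $U\subset D$, this is a function or map on a neighborhood of $\{x_0\}\times U$.

An *equivalence over $U$* is such a family of germs of biholomorphisms $\Gamma$, equal to the identity on $\mathbb C\times D$ and taking graphs of solutions of (2.2) to graphs of solutions of (2.1). A *first integral over $U$* is a nonconstant meromorphic function over $U$ that is constant along the graphs of solutions of (2.1).

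**Proposition 1.** *For every region $U$ and every $x_0\in\mathbb C$, the following are equivalent:*

*(i) $G(U)$ is finite.*

*(ii) There is an equivalence over $U$ that changes only the independent variable, that is, one with $y=u$.*

*(iii) There is an equivalence over $U$.*

*(iv) There is a first integral over $U$.*

Clearly (ii) implies (iii), and (iii) gives the first integral $(u'^2-4u^3)\circ\Gamma^{-1}$. The other implications are proved in §3.2 and §3.3. By (iv), when $G(U)$ is infinite P1 is not equivalent over $U$ to any autonomous Hamiltonian equation, however the map is normalized at infinity.

For one-sheeted regions the criterion is purely topological.

**Corollary 2.** *There is an equivalence over a domain $U\subset D$ if and only if two of the three special points lie in the same component of $D\setminus U$. In particular there is none over $D$, and the least number of domains of equivalence that cover $D$ is three.*

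In [5] the equivalence is constructed on polydisks

$$\Delta(x_0)=\left\{|t-x_0|<1,\ \ |v|<R^{-1},\ \ \left|w-\tfrac14\right|<\delta\right\} \tag{2.4}$$

with $\delta$ sufficiently small and $R\ge1$ sufficiently large. We obtain the optimal $\delta$ and the optimal growth of $R$.

**Proposition 3.** *Let $U_0=\mathbb C\setminus(-\infty,0]\subset D$.*

*(i) There are functions $E_1,E_2$, holomorphic near $\{(0,0)\}\times U_0$, with $E_1(0,0,w)=0$ and $E_2(0,0,w)=1$, such that*

$$\begin{cases}x=t+v\,E_1(tv^4,v^5,w)\\ v_1=v\,E_2(tv^4,v^5,w)\\ w_1=w\,E_2(tv^4,v^5,w)^{-2}\end{cases} \tag{2.5}$$

*is an equivalence over $U_0$ with $y=u$. For every open set $V$ with compact closure in $U_0$ there is a $C$ such that, for all $x_0$, this map is a biholomorphism of*

$$\{|t-x_0|<1,\ |v|<R^{-1},\ w\in V\},\qquad R=C(1+|x_0|)^{1/4},$$

*onto its image. In particular, every $\delta<1/4$ is allowed in (2.4).*

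*(ii) There is no equivalence over a domain in $D$ strictly containing $U_0$. There is none over a disk $|w-1/4|<\delta$ with $\delta>1/4$, even if the point $w=0$ is removed.*

*(iii) If an equivalence with $y=u$ is holomorphic and one-to-one on $\Delta(x_0)$, with $R\geq1$, then $R^4\ge|x_0|/320$.*

The series for $x$ constructed in [5] has one free coefficient, at order $v^7$. The map (2.5) is the one in which the term of order $v^7$ vanishes.

**Remark 4.** *Let $U$ be a thin annulus around a closed geodesic of $\mathbb C/\Lambda$ that avoids the ramification points of $\Pi$. Then $G(U)$ is generated by one translation. The return map of P1 around $U$ has nonconstant formal invariants, and §3.3 shows that all of them diverge. If $G(U)$ contains two independent translations, the obstruction is already formal.*

To state the result for P2 and P4, we write the three equations as Hamiltonian systems

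$$y'=\partial_pH,\qquad p'=-\partial_yH,\qquad H=H_0+xH_1+H_2 \tag{2.6}$$

with the following data:

| | $H_0$ | $H_1$ | $H_2$ | weights $(d_1,d_2)$ of $(y,p)$ |
|---|---|---|---|---|
| P1 | $\frac12p^2-2y^3$ | $-y$ | $0$ | $(2,3)$ |
| P2 | $\frac12p^2-\frac12y^4$ | $-\frac12y^2$ | $-\alpha y$ | $(1,2)$ |
| P4 | $yp(p-y)$ | $-2yp$ | $\alpha y+\beta p$ | $(1,1)$ |

In each case $\mathbb P$ has weights $(1,d_1,d_2)$, and the role of (2.2) is played by the system with Hamiltonian $H_0$. The special points are $p=\pm y^2$ and $y=0$ for P2, and $y=0$, $p=0$, $y=p$ for P4. The group $G$ and the map $\Pi$ are defined in §3.1.

**Proposition 5.** *For P2 and P4, with arbitrary $\alpha,\beta\in\mathbb C$, conditions (i), (iii) and (iv) of Proposition 1 are equivalent, and Corollary 2 holds.*

## 3. Proofs

We treat the three equations together, except where the condition $y=u$ is involved.

### 3.1. The flow near infinity.

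Write $\lambda\cdot(y,p)=(\lambda^{d_1}y,\lambda^{d_2}p)$, and put

$$m=d_1+d_2,\qquad n=m+1.$$

Thus $m=5,3,2$ for P1, P2, P4. The polynomials $H_0,H_1,H_2$ are weighted homogeneous of degrees $n,2,1$.

The curve $H_0=1$ is an elliptic curve with one, two or three points removed. It is parametrized by an elliptic solution $\varphi=(\varphi_1,\varphi_2)$ of the autonomous system, with period lattice $\Lambda$. If $\lambda^n=1$, then $\lambda\cdot\varphi(\lambda s)$ is another such solution, and hence a translate of $\varphi$. The maps $g(s)=\lambda s+b$ such that

$$\lambda\cdot\varphi(gs)=\varphi(s) \tag{3.7}$$

therefore form a group $G$. Its translation subgroup is $\Lambda$, and $G/\Lambda$ is the group $\mu_n$ of $n$-th roots of unity.

Two points of $H_0=1$ define the same point of $D$ exactly when they differ by an element of $\mu_n$. Hence $\Pi(s)=[0:\varphi(s)]$ identifies $\mathbb C/G$ with $D$. The set $\Sigma$ of centers of nontrivial rotations in $G$ is the preimage of the three special points. It contains the poles of $\varphi$, whose stabilizers have order $n$. For $s$ not a pole, the map $(\varepsilon,s)\mapsto[\varepsilon:\varphi(s)]$ is the quotient map, onto $\{H_0\ne0\}\subset\mathbb P$, for the action

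$$(\varepsilon,s)\mapsto(\lambda^{-1}\varepsilon,gs) \tag{3.8}$$

The substitution

$$x=x_1+\varepsilon\sigma,\qquad (y,p)=\varepsilon^{-1}\cdot\mathbf Y,\qquad z=x_1\varepsilon^{m-1},\qquad \hbar=\varepsilon^m \tag{3.9}$$

turns (2.6) into the system for $\mathbf Y(\sigma)$ with Hamiltonian

$$K=H_0+(z+\hbar\sigma)H_1+\hbar H_2 \tag{3.10}$$

We use two classical facts.

**(A)** *Every solution of (2.6) is meromorphic in $\mathbb C$, and $y(0)$ is a meromorphic function of the initial data $(x_1,y(x_1),p(x_1))\in\mathbb C^3$.*

This is the Painlevé property, together with the holomorphy of the flow on Okamoto's spaces of initial conditions [9], [14].

**(B)** *Place any pole of $\varphi$ at $s=0$. There is a $\mathbb C^2$-valued function $f=(f_1,f_2)$, holomorphic and nonzero at $0\in\mathbb C^3$, such that*

$$\mathbf Y=\sigma^{-1}\cdot f(z\sigma^{m-1},\hbar\sigma^m,h\sigma^n) \tag{3.11}$$

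*solves the system (3.10) for all $z,\hbar,h$, and equals $\varphi(\sigma)$ when $z=\hbar=0$ and $h=1$.*

This is the Laurent expansion at a pole; see [2, §2.3] and [4, (1.4) and Proposition 3.5]. Its recursion is singular only at order $n$, where it is solvable and the free coefficient $h$ enters. The coefficient of order $j$ is a weighted homogeneous polynomial of degree $j$ in $(z,\hbar,h)$, with weights $(m-1,m,n)$, and the series converges locally uniformly in these parameters. The solution $\varphi$ has $h\neq0$ because $H_0(\varphi)\ne0$, and we normalize $h$ accordingly.

**Lemma 6.** *Let $\Phi(\sigma;z,\hbar)$ be a family of solutions of the system (3.10), holomorphic near a point $(\sigma_0,0,0)$, with $\Phi(\sigma;0,0)=\varphi(s_0+\sigma)$. Then $\Phi$ extends to a single-valued holomorphic function near all points $(\sigma,0,0)$ such that $s_0+\sigma$ is not a pole of $\varphi$. Near these points,*

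$$\Phi=\ell^{-1}\cdot\varphi(s) \tag{3.12}$$

*for unique holomorphic functions $\ell,s$ of $(\sigma,z,\hbar)$ that reduce to $1$ and $s_0+\sigma$ when $z=\hbar=0$.*

*Proof.* By holomorphic dependence on parameters, $\Phi$ continues along every path that avoids the poles, for small $(z,\hbar)$. By (A) and (3.9), two paths with the same endpoints give the same result when $\hbar\ne0$, and hence always. Finally, $(\ell,s)\mapsto\ell^{-1}\cdot\varphi(s)$ is a local biholomorphism, since $\varphi$ parametrizes $H_0=1$ and the scaling is transverse to this curve. ∎

### 3.2. Proof of Propositions 1 and 5: construction of the equivalence.

Assume that $G(U)$ is finite.

*Step 1: Reduction to three regions.* A finite group of affine maps has a fixed point. Thus $G(U)$ lies in the stabilizer $G_c$ of a point $c\in\Sigma$. Put

$$M_c=\big((\mathbb C\setminus\Sigma)\cup\{c\}\big)/G_c .$$

With the projection induced by $\Pi$, this is a region.

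The branches of $\Pi^{-1}\circ\varpi$ define a single-valued map $U^*\to M_c$. At a point of $U\setminus U^*$, each branch tends to a point $c'\in\Sigma$, and its local monodromy is a nontrivial rotation about $c'$. This rotation belongs to $G(U)$, so $c'=c$. Thus $\varpi$ factors through $M_c$, and it suffices to construct an equivalence over $M_c$.

We translate $s$ so that $c=0$. Then $G_c$ is a group $\mu_k$ of rotations about the origin.

*Step 2: The case where $c$ is not a pole.* Apply Lemma 6 to the family with $\Phi(0;z,\hbar)=\varphi(0)$. With $z,\hbar$ as in (3.9), define

$$\begin{aligned}\Psi_0(x_1,\varepsilon,\sigma)&=\big(x_1+\varepsilon\sigma,\ [\varepsilon:\varphi(\sigma)]\big)\\ \Psi(x_1,\varepsilon,\sigma)&=\big(x_1+\varepsilon\sigma,\ [\varepsilon:\Phi(\sigma;z,\hbar)]\big)\end{aligned} \tag{3.13}$$

For fixed $x_1$ and $\varepsilon\neq0$, these maps parametrize the graphs of the solutions of the autonomous system and of (2.6) that take the value $\varepsilon^{-1}\cdot\varphi(0)$ at $x_1$. By (3.7), this value is unchanged under

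$$(\varepsilon,\sigma)\mapsto(\lambda^{-1}\varepsilon,\lambda\sigma),\qquad\lambda\in\mu_k \tag{3.14}$$

Hence both maps are invariant under (3.14).

By (3.12) we have $\Psi=\Psi_0\circ\Theta$, where

$$\Theta(x_1,\varepsilon,\sigma)=(x_1+\varepsilon\sigma-\ell\varepsilon s,\ \ell\varepsilon,\ s).$$

On $\varepsilon=0$, the map $\Theta$ is the identity and has Jacobian $1$. Under (3.14), $\Phi$ becomes $\lambda^{-1}\cdot\Phi$, so $(\ell,s)$ becomes $(\ell,\lambda s)$. Thus $\Theta$ commutes with (3.14).

By (3.8), at $\varepsilon=0$ the map $\Psi_0$ is a local biholomorphism if $\sigma\notin\Sigma$, and is locally the quotient by (3.14) if $\sigma=0$. Therefore $\Theta$ descends to germs $\Gamma$ with $\Gamma\circ\Psi_0=\Psi$, and these depend only on the class of $\sigma$ in $M_c$. They form an equivalence over $M_c$.

*Step 3: The case where $c$ is a pole.* Now $\kappa=\sigma^n$ is a coordinate on $M_c$. Apply Lemma 6 to the family $\Phi$ given by (3.11) with $h=1$. For small $\sigma\ne0$ we have

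$$f(Z,W,\sigma^n)=\sigma\cdot\Phi(\sigma;Z\sigma^{1-m},W\sigma^{-m}).$$

The right side is holomorphic near $Z=W=0$ whenever $\sigma$ is not a pole. It is invariant under $\sigma\mapsto\lambda\sigma$, $\lambda\in\mu_n$, for small $\sigma$, and hence for all $\sigma$. So $f$ extends holomorphically to a neighborhood of $\{(0,0)\}\times M_c$. In place of (3.13), define

$$\begin{aligned}\Psi_0(x_1,T,\kappa)&=\big(x_1+T,\ [T:f(0,0,\kappa)]\big)\\ \Psi(x_1,T,\kappa)&=\big(x_1+T,\ [T:f(x_1T^{m-1},T^m,\kappa)]\big)\end{aligned} \tag{3.15}$$

By (3.11), these maps send the curves on which $x_1$ and $\kappa/T^n$ are constant to graphs of solutions of the autonomous system and of (2.6), respectively.

On $T=0$ both maps reduce to the projection $\mathbb C\times M_c\to\mathbb C\times D$. The points of $D$ that lie under $M_c$ have trivial isotropy for the weighted scaling. So $\mathbb P$ is smooth at these points, and both maps pull a local equation of $D$ back to $T$ times a unit. They are therefore local biholomorphisms along $T=0$, and $\Gamma=\Psi\circ\Psi_0^{-1}$ is an equivalence over $M_c$.

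*Step 4: For P1, one can arrange that $y=u$.* We replace $\Psi$ by $\Psi\circ\Xi$, where $\Xi$ moves points along the solution curves and is the identity at infinity. All critical points of $\varphi_1$ lie in $\Sigma$.

In the setting of Step 2, we solve

$$\Phi_1(\chi;z,\hbar)=\varphi_1(\sigma)$$

for a function $\chi(\sigma;z,\hbar)$ that equals $\sigma$ when $z=\hbar=0$. The implicit function theorem applies, except at $\sigma=0$ when $\varphi_1'(0)=0$. In that case $\Phi_1(0)=\varphi_1(0)$ and $\Phi_1'(0)=0$ for all $z,\hbar$, while $\Phi_1''(0)\ne0$ for small $z,\hbar$. So $\Phi_1-\varphi_1(0)$ is the square of a local coordinate $q(\sigma;z,\hbar)$, and we solve $q(\chi;z,\hbar)=q(\sigma;0,0)$ instead.

The germ of $\chi$ is unique. Consequently the local solutions agree, and $\Xi(x_1,\varepsilon,\sigma)=(x_1,\varepsilon,\chi)$ commutes with (3.14).

In the setting of Step 3, we take $\Xi(x_1,T,\kappa)=(x_1,\theta T,\theta^6\kappa)$. With $Z=x_1T^4$ and $W=T^5$, the condition $y=u$ reads

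$$\theta^{-2}f_1(\theta^4Z,\theta^5W,\theta^6\kappa)=f_1(0,0,\kappa) \tag{3.16}$$

At $Z=W=0$ and $\theta=1$, the $\theta$-derivative of the left side is $\sigma^3\wp'(\sigma)$, where $\kappa=\sigma^6$. This equals $-2$ at $\kappa=0$ and does not vanish on $M_c$. Thus (3.16) has a solution $\theta(Z,W,\kappa)$, holomorphic near $\{(0,0)\}\times M_c$, with $\theta(0,0,\kappa)=1$. ∎

### 3.3. Proof of Propositions 1 and 5: absence of first integrals.

Assume that $G(U)$ is infinite and that there is a first integral $I$ over $U$. Since $G/\Lambda$ is finite, $G(U)$ contains a translation by some $\omega\in\Lambda\setminus\{0\}$. Thus there is a loop in $U^*$ whose projection lifts to a path in $\mathbb C\setminus\Sigma$ from a point $s_0$ to $s_0+\omega$. We derive a contradiction in six steps.

*Step 1: The return maps.* Consider the transversal

$$\iota(x,\varepsilon)=(x,[\varepsilon:\varphi(s_0)]),$$

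and write $z=x\varepsilon^{m-1}$, $\hbar=\varepsilon^m$. Apply Lemma 6 to the family with $\Phi(0;z,\hbar)=\varphi(s_0)$.

For $g\in G$ with multiplier $\lambda$, the equation $s(\sigma;z,\hbar)=gs_0$ has a unique holomorphic solution $\sigma_g(z,\hbar)$ near $gs_0-s_0$. Let $\ell_g(z,\hbar)$ be the corresponding value of $\ell$, and put

$$F_g(x,\varepsilon)=(x+\varepsilon\sigma_g,\ \lambda\ell_g\varepsilon) \tag{3.17}$$

This map is defined whenever $(z,\hbar)$ is small.

By (3.7) and (3.12), $(x',\varepsilon')=F_g(x,\varepsilon)$ is the only point with the following properties: $\iota(x',\varepsilon')$ lies on the same solution as $\iota(x,\varepsilon)$, the ratio $(x'-x)/\varepsilon$ is near $gs_0-s_0$, and $\varepsilon'/\varepsilon$ is near $\lambda$. Since solutions are single-valued, this characterization gives

$$F_{g'}\circ F_g=F_{gg'}.$$

Each $F_g$ induces a germ of biholomorphism at the origin of the $(z,\hbar)$-plane, preserving $\hbar=0$. Being a return map of (2.6), it also preserves the Poincaré–Cartan form

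$$\Omega=\iota^*(dp\wedge dy-dH\wedge dx)=-n\,\varepsilon^{-n-1}\big(1+O(\varepsilon)\big)\,dx\wedge d\varepsilon \tag{3.18}$$

Put $J=I\circ\iota$, a nonconstant meromorphic germ at $(x_0,0)$. Following solutions along the path from $s_0$ to $s_0+\omega$ gives

$$J\circ F_\omega=J \tag{3.19}$$

This is the only consequence of (iv) that we use.

*Step 2: The formal generators of the translations.* In this step $\omega$ is any element of $\Lambda$. Along solutions, $dK/d\sigma=\hbar H_1$. For $\hbar=0$, conservation of $K$ gives

$$\ell_\omega^{-n}+z\ell_\omega^{-2}H_1(\varphi(s_0))=1+zH_1(\varphi(s_0)),$$

whose only root near $1$ is $\ell_\omega=1$. Hence $\ell_\omega=1+\hbar\,l_\omega(z,\hbar)$. Comparing the values of $K$ at the two ends, for $z=0$ and to first order in $\hbar$, we get

$$-n\,l_\omega(0,0)+\omega H_1(\varphi(s_0))=\eta(\omega),\qquad \eta(\omega):=\int_{s_0}^{s_0+\omega}H_1(\varphi(s))\,ds \tag{3.20}$$

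By (3.17),

$$F_\omega^*z=(z+\hbar\sigma_\omega)\ell_\omega^{m-1},\qquad F_\omega^*\hbar=\hbar\,\ell_\omega^m .$$

Let $\mathcal O$ be the ring of germs of holomorphic functions at $x_0$. The operator $F_\omega^*-1$ raises the order in $\varepsilon$ on $\mathcal O[[\varepsilon]]$, and it raises the order in $\hbar$ on the subring $\mathbb C[[z,\hbar]]$. Therefore the series $X_\omega=\log F_\omega^*$ defines a derivation of both rings. On the subring it has the form

$$X_\omega=\hbar\,(A_\omega\partial_z+B_\omega\hbar\,\partial_\hbar),\qquad A_\omega(0,0)=\omega,\quad B_\omega(0,0)=m\,l_\omega(0,0) \tag{3.21}$$

with $A_\omega,B_\omega\in\mathbb C[[z,\hbar]]$. Since the $F_\omega$ commute, so do the $X_\omega$, and $X_{\omega+\omega'}=X_\omega+X_{\omega'}$.

If $\omega_1,\omega_2$ are independent over $\mathbb R$, then

$$\big(A_{\omega_1}B_{\omega_2}-A_{\omega_2}B_{\omega_1}\big)(0,0)=\frac mn\big(\omega_2\eta(\omega_1)-\omega_1\eta(\omega_2)\big)\ne0 \tag{3.22}$$

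The equality follows from (3.20). For the inequality, note that by (3.11) the principal part of $H_1\circ\varphi$ at a pole $s_j$ is $c_j(s-s_j)^{-2}$, with no residue. The coefficients $c_j$, over a period cell, are

- $-1$ for P1;
- $-\frac12,-\frac12$ for P2;
- $0,0,-2$ for P4, where the pole with $y\sim p\sim-(s-s_j)^{-1}$ gives $-2$.

By Legendre's relation, $\omega_2\eta(\omega_1)-\omega_1\eta(\omega_2)$ is a nonzero integer multiple of $2\pi i\sum c_j$, and $\sum c_j\neq0$ in each case.

**Note.** For $\omega\neq0$ we have $X_\omega=\varepsilon(\omega\partial_x+O(\varepsilon))$ and $X_\omega\varepsilon=O(\varepsilon^{m+1})$. So $X_\omega\hat J=0$ has formal solutions $\hat J=\varepsilon+O(\varepsilon^2)$, obtained by successive integrations in $x$. By (3.22), two independent translations have no common nonconstant formal invariant. These are the formal statements in Remark 4.

*Step 3: If (3.19) holds, then $X_\omega$ converges in $(x,\varepsilon)$.* The indeterminacy points of $J$ are isolated. After moving $x_0$ slightly, and replacing $J$ by $1/J$ if necessary, we may assume that $J$ is holomorphic at $(x_0,0)$.

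We have $F_\omega^*x=x+\omega\varepsilon+O(\varepsilon^2)$ and $F_\omega^*\varepsilon=\varepsilon+O(\varepsilon^3)$. If $J_k(x)\varepsilon^k$ is the leading term of an invariant series, the coefficient of $\varepsilon^{k+1}$ in (3.19) gives $\omega J_k'=0$. Hence $J(x,0)$ is constant, and after subtracting this constant $J$ is $\varepsilon^k$ times a unit, with $k\geq1$. A $k$-th root of $J$ is again invariant, because $F_\omega^*\varepsilon/\varepsilon=1$ on $\varepsilon=0$. We may therefore assume that $J$ is $\varepsilon$ times a unit.

In the coordinates $(x,J)$, (3.18) shows that the invariant form $J^{n+1}\Omega$ equals $\mu(x,J)\,dx\wedge dJ$, with $\mu$ a unit. Put $\tilde x=\int_{x_0}^x\mu(x',J)\,dx'$. Then $(\tilde x,J)$ are coordinates, and $F_\omega$ preserves both $J$ and $d\tilde x\wedge dJ$. It follows that

$$F_\omega(\tilde x,J)=(\tilde x+L(J),J)$$

with $L$ holomorphic and $L(0)=0$. Thus $X_\omega=L(J)\partial_{\tilde x}$ is holomorphic at $(x_0,0)$.

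*Step 4: $X_\omega$ converges in $(z,\hbar)$.* Consider a series

$$\sum c_{ij}z^i\hbar^j=\sum_kP_k(x)\varepsilon^k,\qquad P_k(x)=\sum_{(m-1)i+mj=k}c_{ij}x^i,$$

that converges at $(x_0,0)$. Then $|P_k|\le C^{k+1}$ on a fixed disk centered at $x_0$, and $\deg P_k\le k$. Apply Cauchy's inequalities at $x_0$ and re-expand $P_k$ at $0$. This gives $|c_{ij}|\le C_1^{k+1}$ for some $C_1\geq1$.

Since $k\le m(i+j)$, the series converges near $z=\hbar=0$. We apply this to $X_\omega z$ and $X_\omega\hbar$.

*Step 5: Coordinates in which the return maps are translations.* Choose $g\in G$ with multiplier $\lambda=e^{2\pi i/n}$. Put $\omega_1=\omega$ and $\omega_2=\omega/\lambda$, and write $F_j,X_j$ for $F_{\omega_j},X_{\omega_j}$. Since $n\geq3$, the periods $\omega_1,\omega_2$ are independent over $\mathbb R$.

By Step 1, $F_gF_{\omega'}F_g^{-1}=F_{\omega'/\lambda}$ for all $\omega'\in\Lambda$. Hence

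$$(F_g)_*X_1=X_2,\qquad (F_g)_*X_2=-X_1+2\cos(2\pi/n)\,X_2 \tag{3.23}$$

In particular, $X_2$ also converges near $z=\hbar=0$. Each $F_j$ is the time-one map of $X_j$.

By (3.22), on a small bidisk $X_1$ and $X_2$ are independent off $\hbar=0$. Let $\boldsymbol\vartheta=(\vartheta_1,\vartheta_2)$ be the dual 1-forms. They are closed, because $X_1$ and $X_2$ commute. By (3.21) and (3.22),

$$\boldsymbol\vartheta=\hbar^{-1}\mathbf b\,dz-\hbar^{-2}\mathbf c\,d\hbar,$$

where $\mathbf b,\mathbf c$ are holomorphic and $\mathbb C^2$-valued, and their values $\mathbf b_0,\mathbf c_0$ at the origin are linearly independent.

Taking the $d\hbar$ component of the identity $dz=\hbar(A_{\omega_1}\vartheta_1+A_{\omega_2}\vartheta_2)$, we see that $\mathbf c_0$ is a nonzero multiple of $(\omega_2,-\omega_1)$. Its two components are therefore independent over $\mathbb R$.

By (3.23), $F_g^*\boldsymbol\vartheta=M\boldsymbol\vartheta$ for a constant matrix $M$ with eigenvalues $\lambda^{\pm1}\neq1$. The map $F_g$ preserves the homology class of a small loop around $\hbar=0$. So the period of $\boldsymbol\vartheta$ along this loop is fixed by $M$, and must vanish. Consequently $\boldsymbol\vartheta=d\mathbf a$, where $\hbar\mathbf a$ is holomorphic and

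$$\hbar\mathbf a=\mathbf c_0+z\mathbf b_0+O(z^2)+O(\hbar),\qquad \mathbf a\circ F_j=\mathbf a+\mathbf e_j \tag{3.24}$$

Here $\mathbf e_1,\mathbf e_2$ is the standard basis of $\mathbb C^2$.

*Step 6: The contradiction.* Put $\rho=e^{2\pi i/m}$. We use the following lemma, proved in §3.6.

**Lemma 7.** *Let the components of $\mathbf c_0\in\mathbb C^2$ be independent over $\mathbb R$. Give*

$$N=\{(\nu,\mathbf r):\ 0<|\nu|<\nu_0,\ \mathbf r\in\mathbb R^2/\mathbb Z^2\}$$

*the complex structure in which the components of $\nu^{-m}\mathbf c_0+\mathbf r$ are local coordinates. Then every meromorphic function on $N$ is invariant under $(\nu,\mathbf r)\mapsto(\rho\nu,\mathbf r)$.*

We now work in the $(z,\varepsilon)$-plane, which covers the $(z,\hbar)$-plane $m$ times. For $\varepsilon\ne0$, let $S(z,\varepsilon)$ be the value $y(0)$ for the solution through $\iota(z\varepsilon^{1-m},\varepsilon)$. By (A), $S$ is meromorphic on $\mathbb C\times\mathbb C^*$. It is holomorphic near $z=0$, where

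$$S(0,\varepsilon)=\varepsilon^{-d_1}\varphi_1(s_0) \tag{3.25}$$

Here $\varphi_1(s_0)\ne0$, because $y=0$ is a special point and $s_0\notin\Sigma$. Since $F_j$ does not change the solution, $S\circ F_j=S$ for small $(z,\varepsilon)$.

Write $\mathbf a=\tau\mathbf c_0+\zeta\mathbf b_0$. By (3.24), $\hbar\tau=1$ at the origin. Put $\tilde\varepsilon=\varepsilon(\hbar\tau)^{-1/m}$, so that $\tilde\varepsilon^{-m}=\tau$. Again by (3.24), $(\zeta/\tau,\tilde\varepsilon)$ are holomorphic coordinates at the origin of the $(z,\varepsilon)$-plane.

For $\mathbf r\in(-1,2)^2$ and small $\nu\neq0$, the equation

$$\mathbf a=\nu^{-m}\mathbf c_0+\mathbf r$$

prescribes $\tau=\nu^{-m}+O(1)$ and $\zeta=O(1)$. It therefore has exactly one solution $Q(\nu,\mathbf r)$ near the origin with $\tilde\varepsilon/\nu$ close to $1$. The map $Q$ is a local biholomorphism for the complex structure of Lemma 7. By uniqueness and (3.24),

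$$Q(\nu,\mathbf r+\mathbf e_j)=F_j\big(Q(\nu,\mathbf r)\big)$$

whenever $\mathbf r$ and $\mathbf r+\mathbf e_j$ both lie in $(-1,2)^2$. Also, replacing $\nu$ by $\rho\nu$ replaces $Q=(z,\varepsilon)$ by $(z,\rho\varepsilon)$.

Thus $S\circ Q$ descends to a meromorphic function on $N$, for small $\nu_0$. By Lemma 7,

$$S(z,\rho\varepsilon)=S(z,\varepsilon)$$

on an open set, and hence on all of $\mathbb C\times\mathbb C^*$. Now (3.25) gives $\rho^{d_1}=1$. This is false, since $(m,d_1)$ is $(5,2)$, $(3,1)$ or $(2,1)$. ∎

### 3.4. Proof of Corollary 2.

The argument applies to all three equations, and so also completes the proof of Proposition 5.

Suppose that a component of $D\setminus U$ contains two special points. Then $U$ lies in a component of the complement of this continuum. That component is simply connected and contains at most one special point. Its monodromy is trivial or is generated by one rotation, so $G(U)$ is finite.

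Suppose instead that no two special points lie in the same component of $D\setminus U$. The special points then lie in three different components of the compact set $D\setminus U^*$. Any two of them can therefore be separated by a Jordan curve in $U^*$. Such a curve has one special point alone on one side. In the thrice-punctured sphere it is freely homotopic to a small loop around this point, so its monodromy is a nontrivial rotation about a preimage of the point.

Take one such curve, and then a second one separating the two special points that the first does not isolate. We obtain two nontrivial rotations in $G(U)$ with different centers. Then $G(U)$ has no fixed point, and so is infinite.

In particular, a domain of equivalence contains at most one special point, and at least three such domains are needed to cover $D$. The special points divide the circle through them into three closed arcs. The complements of these arcs are domains of equivalence, and they cover $D$. ∎

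### 3.5. Proof of Proposition 3.

(i) The domain $U_0$ is simply connected, and its only special point is $1/4$. By Step 1 of §3.2, it lifts to $M_c$ with $c$ a pole, so $\kappa$ is a holomorphic function of $w\in U_0$.

In the coordinates $(t,v,w)$, the map $\Psi_0$ of (3.15) gives

$$x_1=t-T,\qquad T=-v\,\frac{f_1^2}{f_2}\big(0,0,\kappa(w)\big).$$

The factor multiplying $v$ is holomorphic and nonzero on $U_0$. Hence $Z=tT^4-T^5$ and $W=T^5$ are linear in $tv^4$ and $v^5$, with coefficients holomorphic in $w$. The map $\Psi\circ\Xi\circ\Psi_0^{-1}$ of Step 4 is

$$x=t+T(\theta-1),\qquad v_1=-\theta T\,\frac{f_2}{f_1^2}(\theta^4Z,\theta^5W,\theta^6\kappa),\qquad v_1^2w_1=v^2w,$$

the last relation being $y=u$. This has the form (2.5).

Choose an open set $V'$ with $V\Subset V'\Subset U_0$, and let $R=C(1+|x_0|)^{1/4}$. On the set $|t-x_0|<2$, $|Rv|<2$, $w\in V'$, both $tv^4$ and $v^5$ are $O(C^{-4})$, uniformly in $x_0$.

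In the variables $(t-x_0,Rv,w)$ this set is fixed, and (2.5) differs on it from the identity by $O(C^{-4})$. By Cauchy's estimates, for large $C$ the map is one-to-one on the smaller set $|t-x_0|<1$, $|Rv|<1$, $w\in V$.

(ii) Each of these domains contains $1/4$, and no component of its complement contains both $0$ and $\infty$. Corollary 2 applies.

(iii) The solution $u=(t-x_0)^{-2}$ of (2.2) is the curve $(t,v,w)=(x_0+T,2T,1/4)$. It lies in $\Delta(x_0)$ for $|T|<r:=1/(2R)$. The equivalence maps it into the graph of a solution $y$ of (2.1). Write $x=x_0+\psi(T)$ along the image.

The function $\psi$ is holomorphic for $|T|<r$ and vanishes at $0$. It is one-to-one, because the equivalence is one-to-one and a point of the graph is determined by $x$. Moreover $y(x_0+\psi(T))=T^{-2}$. So $y$ has a pole at $x_0$, and the expansion

$$y(x_0+\psi)=\psi^{-2}\left(1-\tfrac{x_0}{10}\psi^4+O(\psi^5)\right)$$

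gives

$$\pm\psi(T)=T-\tfrac{x_0}{20}T^5+O(T^6).$$

The function $\pm r/\psi(r/\zeta)=\zeta+\frac{x_0r^4}{20}\zeta^{-3}+\cdots$ is univalent for $|\zeta|>1$. By the area theorem, $|x_0|r^4\le20$, that is, $R^4\ge|x_0|/320$. ∎

### 3.6. Proof of Lemma 7.

By the hypothesis on $\mathbf c_0$, the map $\tau\mapsto\operatorname{Im}(\tau\mathbf c_0)$ is an $\mathbb R$-linear isomorphism from $\mathbb C$ to $\mathbb R^2$. So the components $a_1,a_2$ of $\mathbf a=\nu^{-m}\mathbf c_0+\mathbf r$ are indeed local coordinates. The map $(e^{2\pi ia_1},e^{2\pi ia_2})$ makes $N$ a connected unramified domain over $\mathbb C^2$.

By a theorem of Kajiwara and Sakai [10], every meromorphic function on an unramified domain over a Stein manifold is a quotient of two holomorphic functions on that domain. It therefore suffices to consider a holomorphic function $\phi$ on $N$.

If $B$ is a small disk in the $\nu$-plane, then $B\times\mathbb R^2/\mathbb Z^2$ is mapped biholomorphically onto a Reinhardt domain in $(\mathbb C^*)^2$. There $\phi$ has a Laurent expansion

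$$\phi=\sum_{\mathbf k\in\mathbb Z^2}\phi_{\mathbf k}\,e^{2\pi i\,\mathbf k\cdot\mathbf a}.$$

By uniqueness of the expansion, the coefficients $\phi_{\mathbf k}$ are locally constant in $\nu$. Since the punctured disk is connected, they are constant. Thus $\phi$ depends only on $\mathbf a$ modulo $\mathbb Z^2$, which is unchanged when $\nu$ is replaced by $\rho\nu$. ∎

## References

[1] B. Ben Hamed, L. Gavrilov and M. Klughertz, *The holonomy group at infinity of the Painlevé VI equation*, arXiv:1005.0142.

[2] H. Chiba, *The first, second and fourth Painlevé equations on weighted projective spaces*, J. Differential Equations 260 (2016); arXiv:1311.1877.

[3] H. Chiba, *The third, fifth and sixth Painlevé equations on weighted projective spaces*, SIGMA 12 (2016); arXiv:1506.00444.

[4] H. Chiba, *Kovalevskaya exponents and the space of initial conditions of a quasi-homogeneous vector field*, J. Differential Equations 259 (2015); arXiv:1407.1511.

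[5] O. Costin and R. D. Costin, *Singular normal form for the Painlevé equation P1*, Nonlinearity 11 (1998); arXiv:math/9710209.

[6] O. Costin, R. D. Costin and M. Huang, *A direct method to find Stokes multipliers in closed form for P1 and more general integrable systems*, arXiv:1205.0775.

[7] E. Delabaere, H. Dillinger and F. Pham, *Résurgence de Voros et périodes des courbes hyperelliptiques*, Ann. Inst. Fourier 43 (1993).

[8] G. Espejo-Ramos, F. Loray and L. Ortiz-Bobadilla, *Neighborhoods of singular elliptic curves and the Riemann–Hilbert correspondence at infinity*, arXiv:2609.31799.

[9] V. I. Gromak, I. Laine and S. Shimomura, *Painlevé Differential Equations in the Complex Plane*, de Gruyter, 2002.

[10] J. Kajiwara and E. Sakai, *Generalization of Levi–Oka's theorem concerning meromorphic functions*, Nagoya Math. J. 29 (1967), 75–84.

[11] F. Loray, F. Touzet and S. M. Voronin, *Two dimensional neighborhoods of elliptic curves: analytic classification in the torsion case*.

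[12] D. Masoero, *Painlevé I, coverings of the sphere and Belyi functions*, arXiv:1207.4361.

[13] J. Noguchi, *A brief proof of Bochner's tube theorem and a generalized tube*, arXiv:2007.04597.

[14] K. Okamoto, *Sur les feuilletages associés aux équations du second ordre à points critiques fixes de P. Painlevé*, Japan. J. Math. 5 (1979), 1–79.
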